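# Absolute continuity and sharp Malliavin regularity of Gaussian nodal volumes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every nondegenerate stationary $C^2$ Gaussian field on a flat torus of dimension $d\ge2$, we prove that the law of the nodal volume is absolutely continuous apart from a possible atom at zero. This answers a question left open by Angst and Poly. We prove corresponding results on spheres and boxes. We also show that the nodal volume lies in $\mathbb D^{k,p}$ for $k\le d/2$ and $p<2(d+1)/(2k+1)$, and that this exponent is optimal for $C^2$ fields.

## 1. Results

Throughout, $d\ge2$ and $M$ is a flat torus $\mathbb R^d/\Lambda$, a box $\prod[a_i,b_i]\subset\mathbb R^d$, or the round sphere $\mathbb S^d$. Let $\sigma$ be the $(d-1)$-dimensional Hausdorff measure, and put
$$Z(g)=\{x\in M:g(x)=0\},\qquad V(g)=\sigma(Z(g)).$$
A Gaussian field $f$ is *nondegenerate* if it is almost surely $C^2$ and $(f(x),\nabla f(x))$ has a density for every $x$. We ask whether
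$$\operatorname{Law}(V(f))=\mathbb P(Z(f)=\emptyset)\,\delta_0+\varrho(t)\,dt\quad\text{for some }\varrho\in L^1(0,\infty).\tag{1}$$

### Previous results

Angst and Poly [1] treated nondegenerate stationary fields on tori and boxes with $d\ge3$. They proved that $V(f)\in\mathbb D^{1,p}$ for $p<(d+1)/3$ and that its law has a nonzero absolutely continuous component. They suggested that (1) holds on the torus and left this open (§4.4 of the arXiv version).

The best results I know of are due to Peccati and Stecconi [2], for centered nondegenerate fields on compact manifolds.

- If $V(f)$ is not constant, its law has a nonzero absolutely continuous component.
- Statement (1) holds if the support of the law of $f$ is all of $C^2(M)$. This hypothesis excludes random eigenfunctions and all finite-dimensional models.
- $V(f)\in\mathbb D^{1,1}$ for $d=2,3$, and $V(f)\in\mathbb D^{1,2}$ for $d\ge4$. For $d=3$ they obtain $\mathbb D^{1,2}$ under an extra assumption on the Hessian, which they expected to be unnecessary. For $d=2$ they show that $V(f)$ typically does not lie in $\mathbb D^{1,2}$.

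### New results

By an *ellipsoid* we mean a surface $\{Q=1\}$, where $Q$ is a positive definite quadratic form.

**Theorem 1.** Let $M$ be a torus or a box. Let $X$ be a centered nondegenerate stationary field on the torus or on $\mathbb R^d$, respectively, and let $S$ be the support of its spectral measure. Let $u\in\mathbb R$ and $f=X-u$. Then (1) holds in each of the following cases:

- (a) $M$ is a torus;
- (b) $u\ne0$;
- (c) $S$ is not contained in an ellipsoid;
- (d) $M$ is a box and $X$ is isotropic.

**Theorem 2.** Let $X$ be a centered, nondegenerate, rotation-invariant field on $\mathbb S^d$, and let $f=X-u$. Then (1) holds unless $u=0$ and $X$ is a random linear function. In that case $V(f)$ is constant.

In particular, the nodal volumes of arithmetic random waves and of random spherical harmonics of degree at least $2$ have densities, in every dimension $d\geq 2$. Statement (1) also holds for Berry's random waves in a box and for Kostlan polynomials of degree at least $2$.

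**Theorem 3.** Let $f$ be any nondegenerate Gaussian field on a torus or a box, not necessarily centered or stationary. For every integer $0\le k\le d/2$,
$$V(f)\in\mathbb D^{k,p}\qquad\text{for all }1\le p<p_k:=\frac{2(d+1)}{2k+1}.$$
There is a centered nondegenerate field on $[0,1]^d$ for which $V(f)\notin\mathbb D^{k,p}$ for every such $k$ and every $p>p_k$.

For $k=1$ this doubles the exponent of [1]. In dimensions $2,3,4,5$ it gives $p<2,\ 8/3,\ 10/3,\ 4$, where [2] gives $p=1,2,2,2$. No Hessian assumption is needed for $d=3$. The results quoted above concern only the first derivative.

**What is not proved.** Theorem 1 leaves one case open: the zero level, in a box, of an anisotropic field whose spectrum lies on an ellipsoid. The example in Theorem 3 is not stationary, and the endpoint $p=p_k$ is not treated.

### Method

We use the fact that the higher variations of $V$, and not only the first, vanish almost everywhere on the preimage of a null set. An identity for the second variation then forces the spectrum onto an ellipsoid. In that case, on a torus, $V$ is piecewise analytic, and we show that it is nonconstant on every piece by following it to a saddle point.

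Lemma 6 is a form of the classical Bouleau–Hirsch argument. Morse theory was applied to the regularity of $V$ in [2], and the generic line in Proposition 8 is borrowed from the theory of Lefschetz pencils. Theorem 3 combines the spatial integration by parts of [1] with a Gaussian analogue of the $L^2$ smoothing of the Radon transform.

## 2. Variations of the nodal volume

The *faces* of a box are its closed faces of all dimensions, including the box itself. The only face of a torus or sphere is $M$. Call $g\in C^2(M)$ *regular* if, for every face $\Gamma$, the pair $(g,\nabla_\Gamma g)$ has no zero on $\Gamma$. The regular functions form an open set $\mathcal R\subset C^2(M)$.

Bulinskaya's lemma [3, Proposition 6.11] states that a $C^1$ random map from $\mathbb R^n$ to $\mathbb R^{n+1}$ with locally uniformly bounded one-point densities almost surely has no zero. Hence a nondegenerate field is almost surely regular.

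Write $V^{(n)}(g)[h_1,\dots,h_n]$ for the directional derivatives of $V$.

**Lemma 4.**

(i) $V$ is $C^2$ on the intersection of $\mathcal R$ with any finite-dimensional affine subspace. The quantities $V'(g)[h_1]$ and $V''(g)[h_1,h_2]$ are jointly continuous in $g\in\mathcal R$ and $h_1,h_2\in C^2(M)$.

(ii) On finite-dimensional affine spaces of smooth functions, $V$ is smooth at regular points. Moreover, $V^{(n)}(g)$ is continuous for the $C^{n+1}$ norm of the directions.

*Proof.* At a zero $x$ of $g\in\mathcal R$, choose a coordinate direction in which the derivative of $g$ is nonzero. In a box, choose it tangent to the smallest face containing $x$. Near $x$, the zero sets of all functions close to $g$ are graphs in this direction over a fixed closed box $U\subset\mathbb R^{d-1}$.

By a partition of unity, $V(g+\sum t_jh_j)$ is therefore a finite sum of integrals
$$\int_U F(y,z,\nabla_yz)\,dy,$$
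where $F(y,z,p)$ is smooth and $z(y,t)$ is given by the implicit function theorem. Derivatives of $z$ of order at most $n$ are rational expressions, with nonvanishing denominators, in the derivatives of order at most $n$ of the data along the graph. This proves (ii).

For smooth data, the only term in a second $t$-derivative that contains a third derivative of $z$ is
$$\int_UF_p\cdot\nabla_yz_{t_it_j}=\int_{\partial U}(F_p\cdot \mathbf n)\,z_{t_it_j}-\int_U\operatorname{div}_y(F_p)\,z_{t_it_j}.$$
The right side contains only derivatives of order at most two. Thus $V$, $V'$ and $V''$ are given by expressions that are continuous in the $C^2$ topology. Approximation by smooth functions proves (i). ∎

The graph description also shows that if $g$ is regular and $Z(g)\neq\emptyset$, then $Z(g)$ meets the interior of $M$ and $V(g)>0$.

Let $\delta_\varepsilon$ be a smooth approximate identity supported in $[-\varepsilon,\varepsilon]$. The coarea formula gives
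$$\int_M\delta_\varepsilon(g)|\nabla g|\,dx=\int\delta_\varepsilon(s)V(g-s)\,ds.$$
Differentiate this at a smooth regular $g$ in smooth directions. With $T_h=h(x)\partial_s+\nabla h(x)\cdot\partial_v$, we obtain
$$V^{(n)}(g)[h_1,\dots,h_n]=\lim_{\varepsilon\to0}\int_M T_{h_1}\cdots T_{h_n}\big[\delta_\varepsilon(s)|v|\big]\Big|_{s=g(x),\,v=\nabla g(x)}dx.\tag{2}$$

**Lemma 5.** Let $g\in\mathcal R$, and let $h_1,\dots,h_m$ be smooth with $\sum h_j^2=1$. Then
$$\sum_jV''(g)[h_j,h_j]=V''(g)[1,1]+\int_{Z(g)}\frac{\sum_j|\nabla_Zh_j|^2}{|\nabla g|^2}\,d\sigma,\tag{3}$$
where $\nabla_Z$ is the gradient along $Z(g)$.

*Proof.* By Lemma 4(i) we may assume that $g$ is smooth. Since $\sum h_j\nabla h_j=0$,
$$\sum_j T_{h_j}^2=\partial_s^2+\sum_j(\nabla h_j\cdot\partial_v)^2.$$
Apply (2) and the identity $(\xi\cdot\partial_v)^2|v|=\big(|\xi|^2-(\xi\cdot v)^2/|v|^2\big)/|v|$. ∎

Now let $f=X-u$ be as in Theorem 1 or 2. Let $H$ be the Cameron–Martin space of $X$, and let $E$ be its closure in $C^2(M)$. The inclusion $H\subset C^2(M)$ is continuous, and $X\in E$ almost surely [4, Theorem 3.6.1].

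Fix a Lebesgue-null Borel set $\mathcal N\subset(0,\infty)$ and put
$$\Omega_0=\{V(f)\in\mathcal N\}.$$
To prove (1) we must show that $\mathbb P(\Omega_0)=0$. Note that $Z(f)\ne\emptyset$ on $\Omega_0$.

**Lemma 6.** The following hold almost surely on $\Omega_0$.

(i) $V'(f)$ vanishes on $E$, and $V''(f)$ vanishes on $E\times E$.

(ii) If $X$ is smooth, then for every $n\ge1$, $V^{(n)}(f)$ vanishes on directions in the $C^{n+1}$-closure of $H$.

(iii) If $u\ne0$, then $V''(f)[1,1]=0$.

*Proof.* If $\Psi$ is $C^1$ on an open subset of $\mathbb R^m$, then $\nabla\Psi=0$ almost everywhere on the preimage of any null set. Indeed, $\Psi$ is a local coordinate wherever $\nabla\Psi\neq0$.

Let $(h_j)$ be an orthonormal basis of $H$. Write $f=f_m+\sum_{j\le m}\gamma_jh_j$, where $\gamma$ is a standard Gaussian vector independent of $f_m$. Condition on $f_m$. Apply the observation to $\Psi(t)=V(f_m+\sum t_jh_j)$ and the set $\mathcal N$. Then apply it to the successive partial derivatives of $\Psi$ and the set $\{0\}$. Since $m$ is arbitrary, (i) and (ii) follow from the continuity in Lemma 4.

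Since $V(cg)=V(g)$ for $c>0$, we have $V'(f)[f]=0$ and $V''(f)[f,h]=-V'(f)[h]$. By (i), $V''(f)$ therefore vanishes on the span of $f$ and $X$. This span contains $1$ when $u\ne0$. ∎

## 3. Proof of Theorem 1 (b), (c) and (d)

By nondegeneracy, $S$ spans $\mathbb R^d$. Let $\mu$ be the spectral measure and put $e_\xi(x)=e^{i\xi\cdot x}$. The complexification of $H$ consists of the functions $\int e_\xi\,\phi(\xi)\,d\mu(\xi)$ with $\phi\in L^2(\mu)$. Taking for $\phi$ normalized indicators of small balls shows that, for $\xi\in S$, both $\cos(\xi\cdot x)$ and $\sin(\xi\cdot x)$ lie in the closure of $H$ in every $C^n(M)$.

Apply (3) to this pair of functions. By Lemma 6(i), almost surely on $\Omega_0$,
$$Q_f(\xi):=\int_{Z(f)}\frac{|\xi|^2-(\xi\cdot\nu)^2}{|\nabla f|^2}\,d\sigma=-V''(f)[1,1]\qquad\text{for all }\xi\in S,\tag{4}$$
where $\nu=\nabla f/|\nabla f|$. The quadratic form $Q_f$ is positive semidefinite. It has positive trace because $d\ge2$.

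**Case (b).** By Lemma 6(iii), $Q_f$ vanishes on $S$. Being semidefinite, it vanishes on the span of $S$, which is $\mathbb R^d$. This contradicts the positivity of its trace, so $\mathbb P(\Omega_0)=0$.

**Case (c).** The positive semidefinite forms that are constant on $S$ form a convex cone. By hypothesis it contains no definite form. Choose a unit vector $e$ in the kernel of a member of maximal rank. Since the cone is closed under addition, $e$ is in the kernel of every member. Fix a unit vector $e'\perp e$. Both vectors are deterministic.

By (4), almost surely on $\Omega_0$ we have $Q_f(e)=0$, so $\nu=\pm e$ on $Z(f)$. Then $\partial_{e'}f=0$ on $Z(f)$, and $Z(f)$ meets one of a fixed countable dense family of lines parallel to $e$. By Bulinskaya's lemma, $(f,\partial_{e'}f)$ almost surely has no zero on any of these lines. Hence $\mathbb P(\Omega_0)=0$.

**Case (d).** By (c) and rescaling, we may assume that $S$ is the unit sphere. Then $X$ is smooth. Fix a regular realization in $\Omega_0$ for which Lemma 6(ii) holds. We derive a contradiction.

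Let $\mathcal A$ be the complex span of all nonempty products of the commuting operators
$$T_\xi=e_\xi(x)\,(\partial_s+i\xi\cdot\partial_v),\qquad|\xi|=1.$$
By (2), if $P$ is a polynomial and $e_\eta P(\partial_v)\in\mathcal A$, then
$$\int_{Z(f)}e_\eta\,\frac{G_P(\nabla f)}{|\nabla f|}\,d\sigma=0,\qquad\text{where }G_P(v)=P(\partial_v)|v|.\tag{5}$$
If $|\eta|<2$, $\zeta\perp\eta$ and $|\zeta|^2=1-|\eta|^2/4$, then
$$T_{\eta/2+\zeta}T_{\eta/2-\zeta}=e_\eta\big[(\partial_s+\tfrac i2\eta\cdot\partial_v)^2+(\zeta\cdot\partial_v)^2\big].$$
Subtracting two such expressions shows that $\mathcal A$ contains $e_\eta(\partial_a^2-\partial_b^2)$ and $e_\eta\partial_a\partial_b$ for all orthonormal $a,b\perp\eta$. These derivatives act on $v$.

Taking $\eta=0$, we see that $\mathcal A$ contains
$$\sum_{i<j}\big[(\partial_i^2-\partial_j^2)^2+2d\,(\partial_i\partial_j)^2\big]=(d-1)\Delta_v^2.$$
Since $\Delta^2|v|=-(d-1)(d-3)|v|^{-3}$, this contradicts (5) when $d\ne3$.

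Let $d=3$. Choose an interior point $x_0\in Z(f)$ and orthonormal coordinates in which $\nabla f(x_0)=(0,0,r)$ with $r>0$. For all small $\eta\in\mathbb R^3$, the algebra $\mathcal A$ contains
$$(e^{i\eta_1x_1}\partial_2\partial_3)(e^{i\eta_2x_2}\partial_1\partial_3)(e^{i\eta_3x_3}\partial_1\partial_2)=e_\eta P(\partial_v),\qquad P(\partial_v)=\partial_1^2\partial_2^2\partial_3^2.$$
By (5), the Fourier transform of the compactly supported measure $G_P(\nabla f)|\nabla f|^{-1}\sigma|_{Z(f)}$ vanishes near the origin. The measure is therefore zero. On the other hand, near the positive third axis,
$$|v|=v_3+\frac{v_1^2+v_2^2}{2v_3}-\frac{(v_1^2+v_2^2)^2}{8v_3^3}+\cdots,$$
so $G_P(0,0,r)=-12r^{-5}\neq0$. This is a contradiction. ∎

## 4. Eigenfunctions on tori and spheres

A *saddle* is a critical point with invertible, indefinite Hessian. We first show that the area of level sets is always singular at a saddle, even when approached from one side only. The analogous statement for extrema is false in odd dimensions.

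**Lemma 7.** Let $R$ be a smooth function near $x_0\in M$, with $R(x_0)=0$ and a saddle at $x_0$. Let $\chi$ be a smooth cutoff with small support, equal to $1$ near $x_0$. Put $A(t)=\int_{\{R=t\}}\chi\,d\sigma$. Then $t^{(d+1)/2}A^{(d)}(t)$ has a nonzero limit as $t\downarrow0$.

*Proof. Existence of the limit.* In Morse coordinates, $R=q(y)=|y'|^2-|y''|^2$ with $y'\in\mathbb R^m$ and $1\le m\le d-1$. For a weight $a$, put
$$A_a(t)=\int_{\{q=t\}}\frac{a}{|\nabla q|}\,d\sigma,$$
computed in the Euclidean metric of these coordinates. This is the density of the image of $a\,dy$ under $q$. By the coarea formula, $A=A_a$ with $a(y)=\chi(y)|B(y)y|$, where $B(y)$ is a smooth invertible matrix.

Let $La=\operatorname{div}(a\nabla q/|\nabla q|^2)$. Integration by parts gives $A_a'=A_{La}$ on $t>0$. Put $a_\varepsilon(y)=a(\varepsilon y)/\varepsilon$. Scaling gives
$$\varepsilon^{d+1}A_a^{(d)}(\varepsilon^2t)=A_{a_\varepsilon}^{(d)}(t)=A_{L^da_\varepsilon}(t).\tag{6}$$
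Away from the origin, $a_\varepsilon$ converges with all derivatives to $a_0(y)=|B_0y|$, where $B_0=B(0)$. Also $|\partial^\alpha a_\varepsilon|\le C_\alpha|y|^{1-|\alpha|}$, so $|L^da_\varepsilon|\le C|y|^{1-2d}$.

This bound is integrable against $d\sigma/|\nabla q|$ on $\{q=1\}$. Indeed, $|y|\ge1$ there, and the part with $r\le|y|\le2r$ has mass $O(r^{d-2})$. By dominated convergence in (6),
$$t^{(d+1)/2}A_a^{(d)}(t)\longrightarrow\kappa:=A_{L^da_0}(1).$$

*Value of the limit.* The same argument applies to $a(y)=|B_0y|e^{-|y|^2}$ and gives the same $\kappa$. Use this weight from now on. By (6), $A_{a_\varepsilon}^{(d)}(t)\to\kappa t^{-(d+1)/2}$ locally uniformly on $t>0$.

Below, $c$ denotes positive constants. For $\ell=(\ell',\ell'')\in\mathbb R^d$ and $\operatorname{Re}z_j>0$, with principal branches,
$$\int|\ell\cdot y|\,e^{-z_1|y'|^2-z_2|y''|^2}dy=c\,z_1^{-m/2}z_2^{-(d-m)/2}\Big(\frac{|\ell'|^2}{z_1}+\frac{|\ell''|^2}{z_2}\Big)^{1/2}.$$
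For positive $z_j$ this is the first absolute moment of a Gaussian variable. The general case follows by analytic continuation.

We have $|B_0y|=c\int_{\mathbb S^{d-1}}|\ell_\theta\cdot y|\,d\theta$ with $\ell_\theta=B_0^T\theta$. With $z=\varepsilon^2-i\tau$, it follows that
$$\int e^{i\tau t}A_{a_\varepsilon}(t)\,dt=c\,z^{-m/2}\bar z^{-(d-m)/2}\int_{\mathbb S^{d-1}}\Big(\frac{|\ell_\theta'|^2}{z}+\frac{|\ell_\theta''|^2}{\bar z}\Big)^{1/2}d\theta.$$
This is $O(|\tau|^{-(d+1)/2})$, uniformly in $\varepsilon$. For $\tau>0$ it converges to $K\tau^{-(d+1)/2}$, where
$$K=c\,e^{i\pi(2m-d+1)/4}(I_+-iI_-),\qquad I_\pm=\int_{\mathbb S^{d-1}}\max(\pm q(\ell_\theta),0)^{1/2}\,d\theta.$$
Both $I_+$ and $I_-$ are positive, because $q$ is indefinite and $B_0$ is invertible.

After multiplication by $(-i\tau)^d$, these Fourier transforms converge as tempered distributions. Invert them, using the distributional identity
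$$\int_0^\infty\tau^{(d-1)/2}e^{-i\tau t}\,d\tau=c\,e^{-i\pi(d+1)/4}\,t^{-(d+1)/2}\qquad(t>0).$$
We obtain
$$\kappa=c\operatorname{Re}\big[(-i)^de^{-i\pi(d+1)/4}K\big]=c\,(-1)^d\operatorname{Re}\big[i^m(I_+-iI_-)\big].$$
This equals $\pm cI_+$ for even $m$ and $\pm cI_-$ for odd $m$. Hence $\kappa\ne0$. ∎

A *critical zero* of a function $w$ is a point where $w$ and $\nabla w$ both vanish.

**Proposition 8.** Let $M$ be a torus or sphere, and let $E$ be a finite-dimensional space of real-analytic functions on $M$. Put $E_x=\{w\in E:w(x)=0\}$. Assume the following.

1. For every $x$, the map $w\mapsto(w(x),\nabla w(x))$ is onto, and some $w\in E$ has a critical zero at $x$ with invertible Hessian.
2. Every critical zero of an element of $E$ with invertible Hessian is a saddle.
3. If $E_x=E_y$, there is an isometry $\iota$ with $\iota(x)=y$ such that $w\mapsto w\circ\iota$ acts on $E$ as $\pm\mathrm{Id}$.

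Then the gradient of $V|_E$ is nonzero almost everywhere.

*Proof.* Let $N=\dim E$. By assumption 1,
$$\mathcal I=\{(x,w)\in M\times E:w(x)=0,\ \nabla w(x)=0\}$$
is a manifold of dimension $N-1$. Its projection $\Sigma=E\setminus\mathcal R$ is closed and null.

The function $V$ is real-analytic on $E\setminus\Sigma$. Indeed, by the analytic implicit function theorem, nearby zero sets are normal graphs over a fixed compact zero set and depend analytically on $w$. It therefore suffices to show that $V$ is nonconstant on each component of $E\setminus\Sigma$. Suppose it is constant on the component containing $g$.

*Choice of a ray.* The tangent space of $\mathcal I$ at $(x,w)$ is given by
$$\dot w(x)=0,\qquad\nabla\dot w(x)+\nabla^2w(x)\dot x=0.$$
So the projection $\mathcal I\to E$ is an immersion exactly on the open set $\mathcal I^*$ where $\nabla^2w(x)$ is invertible. There its differential has image $E_x$.

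Fix a Euclidean norm on $E$ and define
$$\Pi:\mathcal I\to\mathbb S^{N-1},\qquad\Pi(x,w)=\frac{w-g}{\|w-g\|}.$$
A point $(x,w)$ is a regular point of $\Pi$ exactly when it lies in $\mathcal I^*$ and $w-g\notin E_x$. The last condition means $g(x)\ne0$. Such points exist by assumption 1, so the image of $\Pi$ has nonempty interior.

The pairs $(x,w),(y,w)\in\mathcal I^*$ with $E_x\ne E_y$ are transverse self-intersections of the immersion. They form a manifold of dimension $N-2$, so the corresponding directions form a null subset of $\mathbb S^{N-1}$. By Sard's theorem, we can choose a regular value $h$ in the image of $\Pi$ and outside this null set.

*The first singular point on the ray.* Let $w=g+t_0h$, with $t_0>0$, be the first point of the ray that lies in $\Sigma$. All critical zeros of $w$ have invertible Hessian. Hence there are finitely many, say $x_1,\dots,x_n$, and they are saddles. By the choice of $h$, we have $h(x_j)=-g(x_j)/t_0\ne0$, and all the spaces $E_{x_j}$ coincide.

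Near $x_1$, the set $Z(w-th)$ is the level set $\{R=t\}$ of $R=w/h$, which has a saddle at $x_1$. Choose $\chi$ as in Lemma 7, and transport it to each $x_j$ by the isometries of assumption 3. These isometries preserve $Z(w-th)$, so all $n$ local contributions are equal. Thus
$$V(w-th)=nA(t)+b(t),$$
where $b$ is smooth near $t=0$. The left side is constant for small $t>0$, whereas $A^{(d)}(t)$ is unbounded as $t\downarrow0$. This is a contradiction. ∎

**Proof of Theorem 1(a).** By (b) and (c), we may assume that $u=0$ and that $S$ lies on an ellipsoid $\{Q=1\}$. Since $S$ lies in a lattice, it is finite. Then $E$ is the space of real trigonometric polynomials with frequencies in $S$, and $X$ has a density on $E$. We check the assumptions of Proposition 8.

1. Surjectivity follows from nondegeneracy. Choose linearly independent $\xi_1,\dots,\xi_d\in S$ and nonzero numbers $c_j$ with $\sum c_j=0$. The function $y\mapsto\sum c_j\cos(\xi_j\cdot(y-x))$ has a critical zero at $x$. Its Hessian there, $-\sum c_j\xi_j\xi_j^T$, is invertible.
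2. Every $w\in E$ satisfies $\operatorname{tr}(Q\nabla^2w)=-w$. Its Hessian at a zero therefore cannot be definite.
3. If $E_x=E_y$, there is a real $c$ with $e^{i\xi\cdot(y-x)}=c$ for all $\xi\in S$. Then $c=\pm1$, and translation by $y-x$ acts on $E$ as multiplication by $c$.

Proposition 8 and Lemma 6(i) give $\mathbb P(\Omega_0)=0$. ∎

**Proof of Theorem 2.** The field $X$ is a sum of independent random spherical harmonics. Let $S$ now denote the set of degrees that occur. It contains a positive integer, and $H$ contains the whole eigenspace of each degree $\ell\in S$.

An orthonormal basis $(Y_j)$ of this eigenspace, multiplied by a suitable constant, satisfies
$$\sum Y_j^2=1,\qquad\sum\nabla Y_j\otimes\nabla Y_j=\frac{\ell(\ell+d-1)}d\,\mathrm{Id}.$$
By (3) and Lemma 6(i), almost surely on $\Omega_0$,
$$V''(f)[1,1]+\frac{d-1}{d}\,\ell(\ell+d-1)\int_{Z(f)}|\nabla f|^{-2}\,d\sigma=0\qquad\text{for all }\ell\in S.$$
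This is impossible if $S$ has more than one element. By Lemma 6(iii), it is also impossible if $u\neq0$.

It remains to treat $u=0$ and $S=\{\ell\}$ with $\ell\ge2$. We apply Proposition 8 to the eigenspace $E$.

1. Surjectivity follows from nondegeneracy. Let $q$ be a nondegenerate traceless quadratic form on $\mathbb R^d$. With $C_n^{(\alpha)}$ the Gegenbauer polynomials, $q(x_1,\dots,x_d)\,C_{\ell-2}^{((d+3)/2)}(x_{d+1})$ is a spherical harmonic of degree $\ell$. It has a critical zero with invertible Hessian at the north pole, since $C_n^{(\alpha)}(1)>0$. Rotate it to any given point.
2. The Hessian of an eigenfunction at a zero is traceless.
3. If $E_x=E_y$, the correlation of $X(x)$ and $X(y)$ is $\pm1$. This correlation is $C_\ell^{((d-1)/2)}(x\cdot y)/C_\ell^{((d-1)/2)}(1)$, which has modulus less than $1$ unless $y=\pm x$. So we can take $\iota=\pm\mathrm{Id}$.

Again Lemma 6(i) gives $\mathbb P(\Omega_0)=0$. ∎

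## 5. Proof of Theorem 3

Let $H$ be the Cameron–Martin space of $f-\mathbb Ef$, and let $W$ be the associated isonormal process. Then $f(x)=\mathbb Ef(x)+W(K_x)$, and $h(x)=\langle h,K_x\rangle$ for $h\in H$. By Fernique's theorem and dominated convergence, the mean and the map $x\mapsto K_x\in H$ are $C^2$.

The Malliavin derivative satisfies $Df(x)=K_x$. The space $\mathbb D^{k,p}$ is complete for the norm $\|F\|_{k,p}=\sum_{j\le k}\|D^jF\|_{L^p}$; see [5, §1.2]. We will write $V(f)$ as a series that converges absolutely in this norm.

### 5.1. The basic estimate

Let $\mathcal S_0$ be the set of Schwartz functions on $\mathbb R$ whose Fourier transform vanishes near $0$. Every element of $\mathcal S_0$ has its derivative and a primitive in $\mathcal S_0$.

For $r,\omega\in(0,1]$, a smooth function $a$ on $\mathbb R^d$ has *type $(r,\omega)$* if
$$|\partial^\alpha a(v)|\le C_\alpha r^{-|\alpha|}(1+|v|),\qquad\int_{\operatorname{supp}a}e^{-|v|}\,dv\le C\omega.$$
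A *basic integral* over a face $\Gamma$ of dimension $n$ is
$$J=\int_\Gamma\varphi(\lambda f)\,a(\nabla f)\,b\;dx,$$
where $\lambda\ge1$, $\varphi$ is Schwartz, $a$ has type $(r,\omega)$, and $b$ is either $1$ or some $\partial_i\partial_jf$. All constants, including those implicit in $\lesssim$, will be independent of $\lambda$, $r$ and $\omega$.

**Lemma 9.** For $k\geq 0$ and $1\le p<\infty$,
$$\|J\|_{k,p}\lesssim\max(\lambda,1/r)^k\,(\omega/\lambda)^{1/p}.\tag{7}$$
If $\varphi\in\mathcal S_0$ and $\lambda r\ge1$, then
$$\|J\|_{k,2}\lesssim\lambda^k\,(\omega/\lambda)^{1/2}\,(\lambda r)^{-n/2}.\tag{8}$$

*Proof.* The integrand is a smooth function, with polynomially bounded derivatives, of a Gaussian vector that depends continuously on $x$. So we may differentiate under the integral.

The derivative $D^jJ$ is a finite sum of terms $\lambda^{j_1}r^{-j_2}\tilde J$ with $j_1+j_2\le j$. Each $\tilde J$ has the same form as $J$, except that $b$ is multiplied by a bounded deterministic function with values in $H^{\otimes j}$. It is therefore enough to prove both bounds for $k=0$ with such a vector-valued $b$.

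Let $G$ be a vector jointly Gaussian with $f$, with bounded mean and covariance. Given $(f(x),\nabla f(x))=(s,v)$, the conditional moments of $G$ grow polynomially in $(s,v)$. The density of $(f(x),\nabla f(x))$ is $\lesssim e^{-c(s^2+|v|^2)}$, uniformly in $x$. Hence, for every $m$,
$$\mathbb E\big[|\varphi(\lambda f(x))|\,\mathbf 1_{\{\nabla f(x)\in\operatorname{supp}a\}}(1+|G|)^m\big]\lesssim\omega/\lambda.\tag{9}$$
Minkowski's inequality now gives (7).

For (8), consider nearby points $x\neq y$. By nondegeneracy and compactness, there is $h\in H$ with
$$\|h\|_H\lesssim1,\qquad h(x)=0,\qquad\nabla h(x)=\frac{y-x}{|y-x|}.$$
Since $\|h\|_{C^2}\lesssim1$, there is a fixed $\delta>0$ such that $h(y)\ge|x-y|/2$ whenever $|x-y|\le\delta$. Cut $\Gamma$ into finitely many pieces of diameter at most $\delta$. By the triangle inequality, it suffices to treat one piece.

Then $\mathbb E\|J\|^2=\iint\mathbb E[\varphi(\lambda f(y))\,Y]\,dx\,dy$, where
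$$Y=\varphi(\lambda f(x))\,a(\nabla f(x))\,a(\nabla f(y))\,\langle b(x),b(y)\rangle.$$
Let $\partial_h=\langle D\,\cdot\,,h\rangle$, and let $\varphi_N\in\mathcal S_0$ be the $N$-th primitive of $\varphi$. We have $\varphi(\lambda f(y))=(\lambda h(y))^{-N}\partial_h^N[\varphi_N(\lambda f(y))]$. Gaussian integration by parts gives
$$\mathbb E[\varphi(\lambda f(y))Y]=(\lambda h(y))^{-N}\,\mathbb E\big[\varphi_N(\lambda f(y))\,(W(h)-\partial_h)^NY\big].$$
Because $h(x)=0$, the operator $\partial_h$ annihilates $\varphi(\lambda f(x))$. On each other factor it costs at most a constant times $1/r$. So by (9) the right side is $\lesssim(\omega/\lambda)(\lambda r|x-y|)^{-N}$. Using $N=0$ and $N=d+1$,
$$\mathbb E\|J\|^2\lesssim\frac\omega\lambda\iint(1+\lambda r|x-y|)^{-d-1}\,dx\,dy\lesssim\frac\omega\lambda(\lambda r)^{-n}.\qquad∎$$

We also need an integration by parts in space. Let $v_\Gamma$ be the component of $v$ tangent to $\Gamma$. Suppose that $\varphi\in\mathcal S_0$, and that $a$ has type $(r,\omega)$ and vanishes for $|v_\Gamma|\le r/2$. The components of $\mathbf a(v)=r\,a(v)\,v_\Gamma/|v_\Gamma|^2$ have the same type, and
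$$\varphi(\lambda f)\,a(\nabla f)=(\lambda r)^{-1}\,\nabla_\Gamma[\varphi_1(\lambda f)]\cdot\mathbf a(\nabla f).$$
The divergence theorem gives
$$\int_\Gamma\varphi(\lambda f)\,a(\nabla f)\,dx=(\lambda r^2)^{-1}J_\Gamma+(\lambda r)^{-1}J_{\partial\Gamma}.\tag{10}$$
Here $J_\Gamma$ is a finite sum of basic integrals over $\Gamma$, and $J_{\partial\Gamma}$ is a finite sum of basic integrals with $b=1$ over the facets of $\Gamma$. All have type $(r,\omega)$ and involve $\varphi_1\in\mathcal S_0$.

### 5.2. A dyadic decomposition

Choose a real Schwartz function $\phi$ with $\hat\phi=1$ near $0$. Almost surely, $s\mapsto V(f-s)$ is integrable and continuous at $0$. By the coarea formula,
$$\int_M\lambda\phi(\lambda f)|\nabla f|\,dx\longrightarrow V(f)\qquad\text{almost surely as }\lambda\to\infty.$$
The function $\varphi(s)=\phi(s)-\frac12\phi(s/2)$ belongs to $\mathcal S_0$.

Let $\chi$ be a smooth, radial, nonincreasing cutoff, equal to $1$ for $|v|\le1$ and to $0$ for $|v|\ge2$. Put
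$$\psi_1(v)=1-\chi(2v),\qquad\psi_r(v)=\chi(v/r)-\chi(2v/r)\quad(r=\tfrac12,\tfrac14,\dots).$$
Then $a_r(v)=|v|\psi_r(v)/r$ has type $(r,r^d)$, and $\sum_r r\,a_r(v)=|v|$. Telescoping in $\lambda$, we obtain almost surely
$$V(f)=\sum_{\lambda=1,2,4,\dots}\ \sum_{r=1,\frac12,\frac14,\dots}F_{\lambda,r},\qquad F_{\lambda,r}=\lambda r\int_M\varphi(\lambda f)\,a_r(\nabla f)\,dx,$$
with $\phi$ in place of $\varphi$ when $\lambda=1$. It suffices to prove that $\sum\|F_{\lambda,r}\|_{k,p}<\infty$ for $p<p_k$ close to $p_k$.

**Terms with $\lambda r\le1$.** By (7),
$$\|F_{\lambda,r}\|_{k,p}\lesssim\lambda^{k-(d+1)/p}\,(\lambda r)^{1-k+d/p}.$$
Since $(d+1)/p>k+\frac12$, the first exponent is negative and the second is positive. These terms are summable, and they include all terms with $\lambda=1$.

**Terms with $\lambda r>1$.** Put $\rho=r\sqrt\lambda$. Leave $F_{\lambda,r}$ unchanged if $\rho\le1$, and apply (10) if $\rho>1$. In both cases,
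$$F_{\lambda,r}=\sqrt\lambda\,\min(\rho,\rho^{-1})\,J_M+J_{\partial M}.\tag{11}$$
The boundary term occurs only when $M$ is a box and $\rho>1$. By (8),
$$\|J_M\|_{k,2}\lesssim\lambda^{k-(d+1)/2},\qquad\|J_{\partial M}\|_{k,2}\lesssim\lambda^{k}(r\lambda^{-d})^{1/2}.\tag{12}$$

*The case $k<d/2$.* Here $p_k>2$. Take $2<p<p_k$ and $\beta\in(1/p_k,1/p)$. Define $q<\infty$ by $1/p=\beta+(1-2\beta)/q$. By (7), both $J_M$ and $J_{\partial M}$ have $(k,q)$-norm $\lesssim\lambda^k$. Hölder's inequality and (12) give
$$\|F_{\lambda,r}\|_{k,p}\lesssim\lambda^{k+\frac12-(d+1)\beta}\min(\rho,\rho^{-1})+\lambda^{k-d\beta}r^\beta.$$
We have $(d+1)\beta>k+\frac12$ and $d\beta>d(2k+1)/(2d+2)\ge k$. So the sum over $r$ and $\lambda$ converges.

*The case $k=d/2$.* Here $p_k=2$. Write $1/p=(1+\theta)/2$ with $0<\theta<1/d$, so that
$$\|\cdot\|_{k,p}\lesssim\|\cdot\|_{k,1}^\theta\|\cdot\|_{k,2}^{1-\theta}.$$
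By (7) and (12), $\|J_M\|_{k,1}\lesssim\lambda^{-1}\rho^d$ and $\|J_M\|_{k,2}\lesssim\lambda^{-1/2}$. The first term of (11) therefore has norm
$$\lesssim\lambda^{-\theta/2}\rho^{d\theta}\min(\rho,\rho^{-1}),$$
which is summable.

It remains to treat $J_{\partial M}$. Consider one of its basic integrals, over a facet $\Gamma$. Its function $a$ is supported in $|v|\le2r$ if $r<1$. Let $s_0\le r$ be the least dyadic number exceeding $\lambda^{-1/2}$. If $s_0<r$, split $a$ using
$$1=\chi(v_\Gamma/s_0)+\sum_{s_0<s<r}\psi_s(v_\Gamma)+\big(1-\chi(2v_\Gamma/r)\big).$$
If $s_0=r$, keep $a$ as a single piece. Label the pieces by the dyadic numbers $s\in[s_0,r]$. The piece with label $s$ has type $(s,s^{d-1})$. If $s>s_0$, it vanishes for $|v_\Gamma|\le s/2$.

Put $\rho'=s\sqrt\lambda>1$. By (10), the integral of this piece equals
$$(\rho')^{-2}J_\Gamma+(\lambda s)^{-1}J_{\partial\Gamma}.$$
For $s=s_0$ this representation holds trivially with $J_{\partial\Gamma}=0$, because $\rho'\le2$. Lemma 9 gives
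$$\|J_\Gamma\|_{k,1}\lesssim\lambda^{-1/2}(\rho')^{d-1},\qquad\|J_\Gamma\|_{k,2}\lesssim1,\qquad\|J_{\partial\Gamma}\|_{k,2}\lesssim(\lambda s)^{1/2}.$$
Each piece thus has $(k,p)$-norm $\lesssim\lambda^{-\theta/2}+\lambda^{-1/4}$. For each $\lambda$ there are $O(\log^2\lambda)$ pairs $(r,s)$, so the sum converges.

This proves that $V(f)\in\mathbb D^{k,p}$ for $p<p_k$.

### 5.3. Optimality

Let $\vartheta\in C_c^\infty(1,2)$ equal $1$ on an interval. Put $\varepsilon_j=2^{-j^2}$ and
$$g(t)=\sum_{j\ge1}\frac{\varepsilon_j^2}{j}\,\vartheta(2^jt)\sin(t/\varepsilon_j).$$
The terms have disjoint supports and $C^2$ norms $O(1/j)$, so $g\in C^2$. With independent standard Gaussian coefficients, the field
$$f(x)=\gamma_0+\sum_{i=1}^d\gamma_ix_i+\gamma\,g(x_1),\qquad x\in[0,1]^d,$$
is nondegenerate. For $a\in\mathbb R^{d+1}$, put $\Phi(a)=V\big(a_0+\sum a_ix_i+g(x_1)\big)$. Then $V(f)=\Phi\big((\gamma_0,\dots,\gamma_d)/\gamma\big)$.

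Suppose that $V(f)\in\mathbb D^{k,p}$ with $p>p_k$. By Fubini's theorem, $\Phi\in W^{k,p}_{\rm loc}(\mathbb R^{d+1})$. Since
$$\frac1p-\frac k{d+1}<\frac1{2(d+1)},$$
the Sobolev embedding gives $\Phi\in L^q_{\rm loc}$ for some $q>2(d+1)$.

Now let $j$ be large and $|a|\le c\,\varepsilon_j^2/j$, with $c$ small. The function $a_0+\sum a_ix_i+g(x_1)$ changes sign $\gtrsim2^{-j}/\varepsilon_j$ times on every segment that crosses the cube in the $x_1$ direction. The area of its zero set is at least the integral of the number of zeros over these segments. Hence $\Phi(a)\gtrsim2^{-j}/\varepsilon_j$, and
$$\int_{|a|\le1}\Phi^q\,da\gtrsim j^{-d-1}\,2^{-jq}\,\varepsilon_j^{\,2(d+1)-q}\longrightarrow\infty.$$
This contradiction completes the proof of Theorem 3. ∎
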